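\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}
\newcommand{\CD}{\mathcal D}
\newcommand{\CF}{\mathcal F}
\newcommand{\CH}{\mathcal H}
\newcommand{\CS}{\mathcal S}
\newcommand{\Fo}{\mathfrak o}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\KTF}{\mathrm{KTF}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\ab}{|\cdot|}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\begin{document}

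\title[Poisson Summation for the Triple Product and the Symmetric Square]{Beyond Endoscopy: Poisson Summation Formulae for the Triple Product and the Symmetric Square on $\GL_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Z. Li proved a Poisson summation formula for Kuznetsov orbital integrals on $\GL_2$ which accounts for the functional equation of the standard $L$-function. We extend it to the tensor induction of the standard representation from any \'etale algebra of degree at most three, in particular to the triple product, and to the symmetric square. The number field and the ramification are arbitrary. The Hankel transform of the triple product is shown to consist of abelian Fourier transforms and elementary correction factors. The summation formulae are then proved directly, and we deduce the analytic continuation and functional equations of the triple product and symmetric square $L$-functions.
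\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Riemann and Tate, functional equations of $L$-functions have been obtained from Poisson summation. Godement and Jacquet did this for the standard $L$-function of $\GL_n$, and Braverman and Kazhdan conjectured a summation formula for a general representation $\rho$ of the dual group. In Beyond Endoscopy one asks for less, namely a summation formula for the orbital integrals in a trace formula. Sakellaridis \cite{Sak19} proposed to use the Kuznetsov formula. There the $\rho$-Fourier transform should descend to a \emph{Hankel transform} made of abelian Fourier transforms, to which classical Poisson summation applies.

Such local factorizations were found by Jacquet \cite{Jac03} for the standard representation and by Sakellaridis \cite{Sak22} for the symmetric square of $\GL_2$. After work of Herman \cite{Her12}, Z. Li \cite{Li24} proved the global summation formula for the standard representation of $\GL_2$, with all boundary terms, and deduced the functional equation. For the symmetric square the global formula is left as an expectation in \cite{Sak22}. Deng and Wu \cite{DW26} have recently derived that functional equation over $\mathbb Q$ from the level one Petersson and Kuznetsov formulae.

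Li's theorem is the first case of the following family. Let $k$ be a number field, let $E$ be an \'etale $k$-algebra of degree $d$, and put
\[
G_E=\{g\in\GL_2(E):\det g\in k^\times\},
\]
viewed as a $k$-group. Let $\rho$ be the tensor induction of the standard representation, of dimension $2^d$. It gives the standard $L$-function for $d=1$, the Rankin--Selberg and Asai $L$-functions for $d=2$, and the triple product and its twisted forms for $d=3$. Our main case is $d=3$.

Fix $u\in E^\times$. On the upper unipotent group $N\cong E$ we use the character $\psi(\tr y)$ on the left and $\psi(\tr uy)$ on the right. Regular orbital integrals are functions $f(c,\delta)$ of the lower left entry $c\in E^\times$ and the determinant $\delta$. For a completion $F$ of $k$, Section \ref{sec_local} defines a space $\CD(F)$ of such functions, with a basic vector that represents the unramified $L$-factor. For $f\in\CD(F)$ we form the \emph{intermediate functions}
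\begin{equation}\label{eq_inter}
\begin{aligned}
f_1(c,r)&=\int_F f(c,\delta)\psi(\delta r)\ud\delta,\\
f_2(a,x)&=\psi\bigl(-\Nm(x)\tr(ux^{-2})\bigr)\,f_1\Bigl(ax,\frac{-1}{a^2\Nm x}\Bigr),\\
f_3(a,t)&=\int_{E\otimes F} f_2(a,x)\psi(-2\tr xt)\ud x .
\end{aligned}
\end{equation}
The functions $f$ and $f_2$ extend to Schwartz functions of their second variable. Put
\[
\Delta(t)=\Nm u-\tr(ut^2)+2\Nm t .
\]
If $\Delta(t)\ne0$, let $\varepsilon(t)$ be $1$ or $-1$ according as the ternary form $\tr(uy^2)+2\tr(t\Nm(y)/y)$ is isotropic over $F$ or not.

\begin{thm}\label{thm_triple}
Let $d=3$.
\begin{enumerate}
\item The Fourier transform underlying the local functional equation of the triple product descends to an automorphism $\CH$ of $\CD(F)$ that fixes the basic vector. It is determined by
\begin{equation}\label{eq_H3}
(\CH f)_3(a,t)=\varepsilon(t)\,\bigl|\Delta(t)/a^2\bigr|^2\,f_3\bigl(\Delta(t)/a,\,t\bigr),\qquad \Delta(t)\neq0 .
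\end{equation}
\item For every $f\in\CD(\BA)=\otimes'_v\CD(k_v)$, all sums in
\begin{equation}\label{eq_K3}
\begin{aligned}
\KTF(f)={}&\sum_{c\in E^\times,\ \delta\in k^\times}f(c,\delta)+\sum_{c\in E^\times}f(c,0)-\sum_{c\in E^\times}f_1(c,0)\\
&+\sum_{a\in k^\times}\ \sum_{\substack{x\in E\\ \Nm x=0}}f_2(a,x)-\sum_{a\in k^\times}\ \sum_{\substack{t\in E\\ \Delta(t)=0}}f_3(a,t)
\end{aligned}
\end{equation}
converge absolutely, and the following diagram commutes:
\[
\xymatrix{\CD(\BA)\ar[rr]^{\CH}\ar[dr]_{\KTF}&&\CD(\BA)\ar[dl]^{\KTF}\\&\BC&}
\]
\end{enumerate}
\end{thm}

Here the spaces for $\rho$ and $\rho^\vee$ are identified by $g\mapsto g/\det g$. When $E$ is split, $\CH$ consists of eight one-dimensional Fourier transforms, as many as the degree of the $L$-function, and its middle correction factor is singular along the Cayley cubic $\Delta=0$. The case $d=2$ is easier and is proved in Section \ref{ssec_low}. For $d=1$ only the first line of \eqref{eq_K3} is present, and the identity is Li's theorem.

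For the symmetric square the group is $\BG_m\times\SL_2$, and the characters of the two unipotent groups are indexed by $u=(u_1,u_2)\in(k^\times)^2$. Let $f(a,x)$ denote the orbital integral at $\bigl(ax,\left(\begin{smallmatrix}0&-x\\1/x&0\end{smallmatrix}\right)\bigr)$. Now $\Delta(t)=u_1u_2-t^2$. If $\Delta(t)\ne0$, let $\eta_t$ be the quadratic character of $F[\sqrt{-\Delta(t)}]$ and $\lambda_t$ the Weil index of its norm form. To keep the notation parallel, put
\begin{equation}\label{eq_inter2}
f_2=f,\qquad f_3(a,t)=\int_Ff_2(a,x)\psi(-2xt)\ud x,\qquad f_4(a,t)=\eta_t(a)|a|f_3(a,t).
\end{equation}
Then $f(a,\cdot)$ and $f_4(\cdot,t)$ extend to Schwartz functions on $F$.

\begin{thm}\label{thm_sym}
Both parts of Theorem \ref{thm_triple} hold for the symmetric square, with
\begin{equation}\label{eq_H2}
(\CH f)_4(a,t)=\lambda_t\,|\Delta(t)|^{-1/2}\int_Ff_4(b,t)\,\psi\bigl(-ab/\Delta(t)\bigr)\ud b
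\end{equation}
and
\begin{equation}\label{eq_K2}
\KTF(f)=\sum_{a,x\in k^\times}f(a,x)+\sum_{a\in k^\times}f(a,0)-\sum_{a\in k^\times}\sum_{\substack{t\in k\\ \Delta(t)=0}}f_3(a,t)+\sum_{\substack{t\in k\\ \Delta(t)\ne0}}f_4(0,t).
\end{equation}
\end{thm}

The operator \eqref{eq_H2} has the shape found in \cite{Sak22}. Our local spaces come from the doubling method, those of \cite{Sak22} from Rankin--Selberg theory, and we do not compare them.

The summation formulae have the following consequence. Let $\Sigma$ be a finite set of places containing the Archimedean places, those above $6$, and those where the data are ramified. The factors $\gamma_v$ are defined by the local functional equation \eqref{eq_lfe}.

\begin{thm}\label{thm_L}
Let $L^\Sigma(s)$ be one of the following.
\begin{enumerate}
\item $L^\Sigma(s,\Pi,\rho)$, where $d=3$ and $\Pi$ is a unitary cuspidal representation of $\GL_2(\BA_E)$.
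\item $L^\Sigma(s,\Pi,\Ad\otimes\chi)$, where $\Pi$ is a unitary cuspidal representation of $\GL_2(\BA)$ and $\chi$ is a unitary idele class character.
\end{enumerate}
Let $\widetilde L^\Sigma(s)$ be attached to the contragredient data. Then $L^\Sigma(s)$ is meromorphic on $\BC$ and
\[
L^\Sigma(s)=\widetilde L^\Sigma(1-s)\prod_{v\in\Sigma}\gamma_v(s).
\]
In case (1) it has finitely many poles, all with $\Re s\in\{0,1\}$. In case (2) its poles are at most simple and satisfy $(\chi\ab^s)^2\in\{1,\ab^2\}$.
\end{thm}

Theorem \ref{thm_L} itself is not new. Sharper statements are due to Garrett, Piatetski-Shapiro--Rallis and Ikeda \cite{Gar87,PSR87,Ike92}, and to Shimura and Gelbart--Jacquet \cite{GJ78}. What is new, as far as we know, is the factorization \eqref{eq_inter}--\eqref{eq_H3}, the summation formulae for orbital integrals, and the deduction of Theorem \ref{thm_L} from them.

As Li relies on the local theory of Godement and Jacquet, we rely on the local theory of the triple product and doubling integrals, and on their unfolding in the range of convergence. The upstairs Fourier transform is, up to normalization, that of Braverman--Kazhdan and Getz--Liu \cite{BK02,GL21}. We use neither their summation formula nor the continuation of Siegel Eisenstein series. The middle step of $\CH$ is a form of the functional equation of the Siegel series \cite{Kat99,Ike17}. Sums over quadratic forms with prescribed diagonal, like our sums over $t$, occur in the work of Zagier \cite{Zag77} and of Gross and Kudla \cite{GK92}. The method depends on an open orbit of $\SL_2(E)$ in a Lagrangian Grassmannian, and we obtain nothing for $d\ge4$.

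\subsection{Organization of the Paper}
Section \ref{sec_local} constructs the local spaces and computes the Hankel transforms. Section \ref{sec_global} proves the summation formulae. Section \ref{sec_tf} relates them to the two sides of the Kuznetsov formula, and Section \ref{sec_iso} isolates a cuspidal representation and proves Theorem \ref{thm_L}.

\subsection{Notations and Conventions}
\begin{itemize}
\item We treat both theorems together, writing $m=3$ for the triple product and $m=2$ for the symmetric square. If $m=2$ we put $E=k\times k$. Let $\kappa=(m+1)/2$.
\item $\psi$ is a non-trivial character of $k\backslash\BA$ or of $F$. Additive measures are self-dual for $\psi$ or $\psi\circ\tr$, and $\mathrm d^\times a=\mathrm da/|a|$. In local statements $E$ means $E\otimes F$, and varieties stand for their $F$-points.
\item $n(y)=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$ and $w_c=\left(\begin{smallmatrix}0&-1/c\\c&0\end{smallmatrix}\right)$. Right translation is denoted by $R$, and $[H]=H(k)\backslash H(\BA)$.
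\item For a quasi-character $\omega$, the number $\Re\omega$ is defined by $|\omega|=\ab^{\Re\omega}$.
\end{itemize}

\section{Local Theory}\label{sec_local}

\subsection{Schwartz Spaces}
Let $J$ be the space of $F$-endomorphisms of $E$, acting on the right, that are self-adjoint for the trace form. We also view its elements as quadratic forms. It contains $E$. For $x\in E$ if $m=3$, and $x\in F$ if $m=2$, define $S_x\in J$ over a splitting field by
\[
S_x=\begin{pmatrix}0&x_3&x_2\\x_3&0&x_1\\x_2&x_1&0\end{pmatrix},\qquad\text{respectively}\qquad S_x=\begin{pmatrix}0&x\\x&0\end{pmatrix}.
\]
This is Galois equivariant, hence defined over $F$. Every $S\in J$ is uniquely $y+S_x$ with $y\in E$, and we put $\mathrm dS=\mathrm dy\ud x$. We have
\[
\tr\bigl((y+S_x)(u+S_t)\bigr)=\tr uy+2\tr xt,\qquad \det(u+S_t)=\Delta(t).
\]

Give $E^2$ the symplectic form $\tr(y_1y_2'-y_2y_1')$, with isometry group $\Sp$. Let $X\subset\bigwedge^m_FE^2$ be the cone of non-zero decomposable vectors that span a Lagrangian, and fix a norm $|\xi|$ on the ambient space. If $y\mapsto(yC,yD)$ maps $E$ onto a Lagrangian, let $[C,D]\in X$ be the image of a fixed generator of $\bigwedge^mE$. Thus $[AC,AD]=\det A\,[C,D]$.

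The \emph{big cell} consists of the points $\xi=a[1,S]$ with $a\in F^\times$ and $S\in J$. Both $a$ and $aS$ are linear functions of $\xi$. The Siegel unipotent radical $J\subset\Sp$ acts by translating $S$, and $|a|^{2\kappa}\ud^\times a\ud S$ is an $\Sp$-invariant measure. Points outside the big cell have the following property, seen at $[\diag(1_j,0),\diag(0,1_{m-j})]$ with $j<m$:
\begin{equation}\label{eq_small}
\text{if }\det T\ne0,\text{ then }S\mapsto\tr TS\text{ is non-zero on their stabilizer in }J.
\end{equation}

If $m=3$, let $G=G_E$ act on $X$ by its natural right action multiplied by $(\det g)^{-1}$. Put $\nu(g)=|\det g|$, $g^\iota=g/\det g$ and $U(g)=\nu(g)R(g)$. If $m=2$, let $G=\BG_m\times\SL_2(E)$, with $\BG_m$ acting by scalars. Put $\nu(z,g)=|z|$, $(z,g)^\iota=(z^{-1},g)$ and $U=\nu^{3/2}R$. In both cases $U$ is unitary on $L^2(X)$, and the central $\BG_m$ acts by $U(z)\Phi(\xi)=|z|^\kappa\Phi(z\xi)$.

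Up to a constant, the partial Fourier transform
\[
W_\Phi(a,T)=|a|^\kappa\int_J\Phi(a[1,S])\psi(-\tr TS)\ud S
\]
is an isometry of $L^2(X)$ onto $L^2(F^\times\times J)$. For a non-degenerate ternary $T$, let $\varepsilon(T)=\pm1$ according as $T$ is isotropic or not. For a non-degenerate binary $T$, let $\eta_T=(\,\cdot\,,-\det T)$ be the Hilbert symbol and $\lambda_T$ the Weil index of $\psi(y_1^2+\det T\,y_2^2)$, and put $h_\Phi(a,T)=\eta_T(a)|a|^{-1/2}W_\Phi(a,T)$.

\begin{dfn}
Define a unitary operator $\CF$ on $L^2(X)$ by
\begin{align}
W_{\CF\Phi}(a,T)&=\varepsilon(T)\,W_\Phi(\det T/a,\,T)&&(m=3),\label{eq_F3}\\
h_{\CF\Phi}(a,T)&=\lambda_T|\det T|^{-1/2}\int_Fh_\Phi(b,T)\psi(-ab/\det T)\ud b&&(m=2).\label{eq_F2}
\end{align}
\end{dfn}

Since $\lambda_T^2=\eta_T(-1)$, we have $\CF^2=U(\pm1)$. Let $I(\omega)$ be the degenerate principal series of smooth functions on $X$ with $\Psi(a\xi)=\omega^{-1}(a)|a|^{-\kappa}\Psi(\xi)$. The Mellin transform $\Phi_\omega=\int U(z)\Phi\,\omega(z)\ud^\times z$ takes values in it. In the coordinate $S$, the standard intertwining operator $M(\omega):I(\omega)\to I(\omega^{-1})$ is convolution with $(\omega\ab^{-\kappa})\circ\det$.

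\begin{prp}\label{prp_equiv}
There is a meromorphic function $c(\omega)$ with $(\CF\Phi)_{\omega^{-1}}=c(\omega)M(\omega)\Phi_\omega$ for almost all unitary $\omega$. In particular $\CF$ commutes with $\Sp$. Moreover, $\CF U(g)=U(g^\iota)\CF$ for $g\in G$.
\end{prp}

\begin{proof}
Choosing a basis of $E$ only changes determinants and measures by constants, so we may work with symmetric matrices. For $\Re\mu>0$, let $P_m(\mu,T)$ be the Fourier transform of $\mu\circ\det$. By homogeneity it is smooth where $\det T\ne0$, and $P_3(\mu,T)\mu(\det T)|\det T|^2$ depends only on the similitude class of $T$, that is, on $\varepsilon(T)$.

Write a symmetric $3\times3$ matrix as $\left(\begin{smallmatrix}b&y\\{}^ty&S'\end{smallmatrix}\right)$. Its determinant is $b\det(S'-{}^tyy/b)$. We take the Fourier transform of tempered distributions successively in $S'$, $y$ and $b$, and evaluate at $\tau\oplus T'$. Suppose that $T'$ represents $\tau'\ne0$. The first step gives $\mu(b)\psi(T'[y]/b)P_2(\mu,T')$. The Gaussian integral in $y$ is $\lambda_{T'}\eta_{T'}(\tau'b)|b|\,|4\det T'|^{-1/2}$. The last step is a Tate integral. Put $\Gamma(\mu)=\int\mu(b)\psi(b)\ud^\times b$, in the regularized sense. As $\varepsilon(\tau\oplus T')=\eta_{T'}(-\tau\tau')$, we obtain
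\begin{equation}\label{eq_rec}
P_3(\mu,\tau\oplus T')=\varepsilon(\tau\oplus T')\,P_2(\mu,T')\,\frac{\Gamma(\mu\eta_{T'}\ab^2)}{\lambda_{T'}\,|4\det T'|^{1/2}\,\mu(\tau)|\tau|^2}.
\end{equation}

By Witt's theorem for the ternary form $\det$, the value $P_2(\mu,T')$ depends only on $\det T'$. If $F\ne\BC$, take two inequivalent forms $T'$ of the same determinant. They give opposite values of $\varepsilon$, so \eqref{eq_rec} shows that
\[
P_3(\mu,T)=C(\mu)\,\varepsilon(T)\,\mu(\det T)^{-1}|\det T|^{-2}
\]
for some $C(\mu)$. Substituting this in \eqref{eq_rec} determines $P_2$. By analytic continuation, the Fourier multiplier of $M(\omega)$ is therefore a function of $\omega$ times
\[
\varepsilon(T)\,\omega(\det T)^{-1}\quad(m=3),\qquad \lambda_T\,\omega(\det T)^{-1}\,\Gamma(\omega\eta_T\ab^{1/2})^{-1}\quad(m=2).
\]
For almost all unitary $\omega$, the operator $M(\omega)$ is bounded and non-zero on $L^2(J)$, so it is determined by this multiplier. Formulae \eqref{eq_F3} and \eqref{eq_F2} have the same multipliers. For \eqref{eq_F2} this is Tate's local functional equation, together with $\eta_T(\det T)=1$.

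The last assertion follows for $\SL_2(E)$ and for the central $\BG_m$. It remains to consider $m=3$ and $g=\diag(\delta,1)$. Here $U(g)$ sends $W(a,T)$ to $|\delta|^3W(a\delta^2,\delta T)$, and $U(g^\iota)$ sends it to $|\delta|^3W(a\delta,\delta T)$. The assertion follows from \eqref{eq_F3}.
\end{proof}

\begin{dfn}
Let $\CS(X)$ be the space of smooth vectors $\Phi\in L^2(X)$ for $F^\times\times\Sp$ such that $\Phi$ and $\CF\Phi$ decay rapidly. For non-Archimedean $F$ this means that $|\xi|$ is bounded on their supports. For Archimedean $F$ it means that all their derivatives, multiplied by any positive power of $|\xi|$, lie in $L^2(X)$.
\end{dfn}

This space is stable under $\CF$, $G$ and $\Sp$. Since $X/F^\times$ is compact, Sobolev's inequality shows that $\Phi\in\CS(X)$ and its derivatives satisfy
\begin{equation}\label{eq_bound}
|\Phi(\xi)|\ll_A|\xi|^{-2}(1+|\xi|)^{-A}\qquad\text{for all }A.
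\end{equation}
Suppose that $F$ is non-Archimedean, with integers $\Fo$ and residue field of order $q$ prime to $6$, and that $E$ and $\psi$ are unramified. Using the natural integral structure, we define the \emph{basic function}
\[
\Phi^\circ(\xi)=\sum_{l\ge0,\ q^{2l}|\xi|\le1}q^{2l}.
\]
It is supported on $|\xi|\le1$, equals $1$ on $|\xi|=1$, and is at most $|\xi|^{-2}$.

\begin{lem}\label{lem_basic}
We have $C_c^\infty(X)\subset\CS(X)$. Also $\CF\Phi^\circ=\Phi^\circ$, so $\Phi^\circ\in\CS(X)$.
\end{lem}

\begin{proof}
If $\Phi$ is compactly supported in the big cell, then $W_\Phi$ is compactly supported in $a$ and Schwartz in $T$. By \eqref{eq_F3} and \eqref{eq_F2}, $\CF\Phi$ then decays rapidly with respect to the linear function $a(\xi)$. In general, a partition of unity reduces us to $\Phi$ supported near a point $\xi_1$. Choose finitely many $g_i\in\Sp$ such that $a(\xi_1g_i)\ne0$ and $|\xi|\ll\max_i|a(\xi g_i)|$ on $X$. This is possible because the translates of $a$ span the linear functions on $X$, and the first condition is Zariski open. Now apply the preceding case to each $R(g_i^{-1})\Phi$.

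The function $\Phi^\circ$ is $O(|\xi|^{-1})$, so it lies in $L^2(X)$. On $|\xi|=1$ its Mellin transform at $\ab^s$ is $\zeta_F(s+\kappa)\zeta_F(2s+m-1)$. For unimodular $T$, the Siegel series is \cite{Shi97}
\[
\int_J\bigl|[1,S]\bigr|^{-s-\kappa}\psi(-\tr TS)\ud S=\frac{1}{\zeta_F(s+\kappa)\zeta_F(2s+m-1)}\cdot\begin{cases}1&(m=3),\\L(s+\frac12,\eta_T)&(m=2).\end{cases}
\]
Hence $W_{\Phi^\circ}(\cdot,T)=1_{\Fo^\times}$ if $m=3$, and $h_{\Phi^\circ}(\cdot,T)=1_\Fo$ if $m=2$. These are fixed by \eqref{eq_F3} and \eqref{eq_F2}. The Siegel series is non-zero almost everywhere on $\Re s=0$, so an $\Sp(\Fo)$-invariant element of $L^2(X)$ is determined by $W(\cdot,T)$. Thus $\CF\Phi^\circ=\Phi^\circ$.
\end{proof}

\subsection{Spaces of Orbital Integrals}
Let $m=3$. Let $p\in J$ be the projection $y\mapsto\frac13\tr y$, and put $\xi_0=-3[p,1-p]$. This point is fixed by $\diag(\delta,1)$ for $\delta\in F^\times$, and by $N_0=\{n(y):\tr y=0\}$. Therefore
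\[
\Phi^\psi(g)=\int_F\Phi\bigl(\xi_0n(r/3)g\bigr)\psi(-r)\ud r
\]
satisfies $\Phi^\psi(n(y)g)=\psi(\tr y)\Phi^\psi(g)$. It is the non-standard test function on the Whittaker space of $G_E$. We normalize its orbital integrals as
\begin{equation}\label{eq_orb}
f(c,\delta)=|\delta|^{-1}\int_E\Phi^\psi\bigl(\diag(\delta,1)w_cn(y)\bigr)\psi(-\tr uy)\ud y.
\end{equation}

Let $m=2$. The formula
\[
\Bigl(z,\begin{pmatrix}\alpha&\beta\\\gamma&\delta\end{pmatrix}\Bigr)\longmapsto z\gamma\Bigl[1,\ \gamma^{-1}\begin{pmatrix}\alpha&1\\1&\delta\end{pmatrix}\Bigr]
\]
extends to the open embedding of $\BG_m\times\SL_2$ in $X$ used in the doubling method. Its Pl\"ucker coordinates are $z(\gamma,\alpha,\delta,1,\beta)$. We let $f(a,x)$ be the Kuznetsov orbital integral of the restriction of $\Phi$, taken at $(ax,w_{1/x})$.

\begin{dfn}
In both cases $\CD(F)$ is the image of $\CS(X)$ under $\Phi\mapsto f$. Its basic vector is the image of $\Phi^\circ$.
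\end{dfn}

\begin{prp}\label{prp_inter}
Let $f$ come from $\Phi\in\CS(X)$. Then
\begin{equation}\label{eq_f2}
f_2(a,x)=\int_E\Phi\bigl(a[1,y+S_x]\bigr)\psi(-\tr uy)\ud y,\qquad f_3(a,t)=|a|^{-\kappa}W_\Phi(a,u+S_t).
\end{equation}
The functions $f$, $f_1$, $f_2$, $f_3$ extend to Schwartz functions of their second variable. If $m=2$ and $\Delta(t)\neq0$, then $f_4(\cdot,t)$ extends to a Schwartz function. For the basic vector, each of these Schwartz functions is the characteristic function of the integers, provided that $u$ and the fixed quantity ($c$, $a$ or $\Delta(t)$) are units.
\end{prp}

\begin{proof}
Let $m=3$ and put $\xi(c,r,y)=\xi_0n(r/3)w_cn(y)$. We have
\[
\xi(c,r,0)=-3\bigl[(\tfrac r3p+1-p)c,\ -pc^{-1}\bigr].
\]
For $r\ne0$ this is $a[1,S]$, where $a=-r\Nm c$ and $S$ has entries $-1/(rc_ic_j)$ over a splitting field. Thus
\begin{equation}\label{eq_coord}
\xi(c,r,y)=a\bigl[1,\ y-r^{-1}c^{-2}+S_x\bigr],\qquad a=-r\Nm c,\quad x=c/a .
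\end{equation}
In particular $c=ax$ is a linear function of the point. By equivariance, the whole bottom row of $g\in\SL_2(E)$ is a linear function of $\xi_0g$. Hence
\begin{equation}\label{eq_lin}
c,\quad cy,\quad r\Nm c\quad\text{are linear functions of }\xi(c,r,y).
\end{equation}
Also $g^{-1}n(r)g=1+rY(g)$, where $Y(g)$ is quadratic in the bottom row of $g$. So differentiation in $r$ is a right derivative whose coefficients are polynomials in $\xi$.

By \eqref{eq_bound}, $\Phi(\xi(c,r,y))$ is therefore a Schwartz function of $(r,y)$ for fixed $c$. Moving $\diag(\delta,1)$ to the left in \eqref{eq_orb} gives
\[
f(c,\delta)=\int_F\int_E\Phi\bigl(\xi(c,r,y)\bigr)\psi(-\tr uy)\psi(-\delta r)\ud y\ud r .
\]
Hence $f_1(c,r)=\int_E\Phi(\xi(c,r,y))\psi(-\tr uy)\ud y$. Since $-r^{-1}c^{-2}=\Nm(x)x^{-2}$, the first formula of \eqref{eq_f2} follows from \eqref{eq_coord}. For $m=2$ it is immediate from the embedding.

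In both cases $\Phi(a[1,S])$ is a Schwartz function of $S$. This gives the assertions on $f_2$ and $f_3$. If $c$ or $a$ is a unit, the point in question is integral exactly when the remaining coordinates are, and it then has norm one. This gives the values for the basic vector.

Finally let $m=2$, so that $f_4(\cdot,t)=h_\Phi(\cdot,u+S_t)$. The vector $\Phi$ is smooth for the Siegel Levi subgroup, whose orbits on non-degenerate $T$ are open. So $T\mapsto h_\Phi(\cdot,T)\in L^2(F)$ is continuous there, and \eqref{eq_F2} holds for every such $T$. By \eqref{eq_bound} for $\Phi$ and $\CF\Phi$, both $h_\Phi(\cdot,T)$ and its Fourier transform decay rapidly at infinity. Hence it is a Schwartz function. Its value for the basic vector was found in Lemma \ref{lem_basic}.
\end{proof}

\subsection{Hankel Transforms and Irregular Distributions}

\begin{proof}[Proof of part (1) of Theorems \ref{thm_triple} and \ref{thm_sym}]
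By Fourier inversion and continuity, $f$ and the restriction of $f_3$ to $\Delta\ne0$ determine each other. By \eqref{eq_f2}, \eqref{eq_F3} and \eqref{eq_F2}, the orbital integral of $\CF\Phi$ is the function $\CH f$ given by \eqref{eq_H3} or \eqref{eq_H2}. In particular it depends only on $f$. Now use $\CF^2=U(\pm1)$ and Lemma \ref{lem_basic}.
\end{proof}

Proposition \ref{prp_equiv} also gives the fundamental lemma for the whole spherical Hecke algebra of $G$. The \emph{irregular distributions} on $\CD(F)$ are the boundary values occurring in \eqref{eq_K3} and \eqref{eq_K2}. By Proposition \ref{prp_inter} they are limits of functions computed from $f$ alone.

\section{Global Theory}\label{sec_global}

\subsection{Convergence}
Let $\Phi\in\CS(X(\BA))=\otimes'_v\CS(X(k_v))$, and let $f\in\CD(\BA)$ be its orbital integral. For rational values of the fixed variable, the functions in Proposition \ref{prp_inter} are Schwartz--Bruhat functions of the other, adelic, variable.

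Put $\|\xi\|=\prod_v|\xi|_v$. A \emph{majorant} is a function $\Psi(\xi)=\|\xi\|^{-2}\phi(\xi)$, where $\phi\ge0$ is a Schwartz--Bruhat function on the ambient vector space. By \eqref{eq_bound}, any derivative of $\Phi$, multiplied by any polynomial in $\xi_\infty$, is bounded by a majorant.

\begin{lem}\label{lem_conv}
The sums of $f$, $f_1$, $f_2$ and $f_3$ over all rational points with invertible first coordinate converge absolutely.
\end{lem}

\begin{proof}
Let $\Psi$ be a majorant. If some rational coordinate function takes a value in $k^\times$ at $\xi$, then $\|\xi\|\gg1$ by the product formula. Using \eqref{eq_lin}, we find Schwartz--Bruhat functions $\phi'$ and $\phi''$ such that, for $a\in k^\times$ and $c\in E^\times$,
\[
\Psi(a[1,S])\le\phi'(a,aS),\qquad\Psi(\xi(c,r,y))\le\phi''(c,cy,r\Nm c).
\]
Rational dilations preserve adelic measures and rational points. This proves the lemma for $f_1$ and $f_2$, and it shows that
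\[
\sum_{a}\int\Psi(a[1,S])\ud S<\infty,\qquad\sum_c\iint\Psi(\xi(c,r,y))\ud r\ud y<\infty .
\]
As $\Phi$ is smooth under $J(\BA)$, the value $f_3(a,t)$ vanishes unless $t$ lies in a lattice independent of $a$. Integration by parts bounds it by $(1+|t|_\infty)^{-A}\int\Psi(a[1,S])\ud S$, with $\Psi$ depending on $A$. This settles $f_3$.

For $f(c,\delta)$ we use $g^{-1}n(r)g=1+rY(g)$. At the finite places the bottom row of $g$ is bounded when $\Phi(\xi_0g)\ne0$. So $r\mapsto\Phi(\xi(c,r,y))$ is invariant under a compact open subgroup of the finite adeles that is independent of $c$ and $y$. Its Archimedean derivatives are bounded by majorants. The same integration by parts applies.
\end{proof}

\subsection{Poisson Summation Formula: A Direct Proof}

\begin{proof}[Proof of Theorem \ref{thm_triple}(2)]
Lemma \ref{lem_conv} gives convergence and justifies all rearrangements. Poisson summation in $\delta\in k$, for each $c$, turns the first line of \eqref{eq_K3} into
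\[
\sum_{c\in E^\times}\sum_{r\in k^\times}f_1(c,r).
\]
The map $(c,r)\mapsto(a,x)$ of \eqref{eq_coord} is a bijection from $E^\times\times k^\times$ onto $k^\times\times E^\times$, and the phase in \eqref{eq_inter} is trivial at rational points. So this sum equals $\sum_{a\in k^\times}\sum_{x\in E^\times}f_2(a,x)$. Add the terms with $\Nm x=0$ and apply Poisson summation in $x\in E$, for each $a$. We obtain
\begin{equation}\label{eq_mid3}
\KTF(f)=\sum_{t\in E,\ \Delta(t)\ne0}\ \sum_{a\in k^\times}f_3(a,t).
\end{equation}
The same holds for $\CH f$. For rational $a$ and $t$ we have $\prod_v|\Delta(t)/a^2|_v=1$, and $\prod_v\varepsilon_v(t)=1$ by Hilbert reciprocity. Hence $(\CH f)_3(a,t)=f_3(\Delta(t)/a,t)$. Since $a\mapsto\Delta(t)/a$ permutes $k^\times$, we get $\KTF(\CH f)=\KTF(f)$.
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm_sym}]
Fix $t\in k$ with $\Delta(t)\ne0$. We have $f_4(a,t)=f_3(a,t)$ for $a\in k^\times$, and the product of the local Weil indices is $1$. So \eqref{eq_H2} and Poisson summation give
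\begin{equation}\label{eq_tate}
\sum_{a\in k}f_4(a,t)=\sum_{a\in k}(\CH f)_4(a,t).
\end{equation}
By Lemma \ref{lem_conv}, $f_4(0,t)-(\CH f)_4(0,t)$ is therefore absolutely summable over $t$. For an idele $z$, replacing $\Phi$ by $U(z^2)\Phi$ has the effect
\begin{equation}\label{eq_dil}
f_4(0,t)\mapsto|z|\,f_4(0,t),\qquad(\CH f)_4(0,t)\mapsto|z|^{-1}(\CH f)_4(0,t).
\end{equation}
Taking $|z|\ne1$, we conclude that $B(f)=\sum_{\Delta(t)\ne0}f_4(0,t)$ converges absolutely. Poisson summation in $x$ now gives
\begin{equation}\label{eq_mid2}
\KTF(f)=B(f)+\sum_{\Delta(t)\ne0}\ \sum_{a\in k^\times}f_3(a,t)=\sum_{\Delta(t)\ne0}\ \sum_{a\in k}f_4(a,t).
\end{equation}
The theorem follows from \eqref{eq_tate}.
\end{proof}

\subsection{Algebras of Degree One and Two}\label{ssec_low}
Let $d=2$, and choose $\theta\in E^\times$ of trace zero. The plane $L_0=F\theta^{-1}\oplus F\subset E^2$ carries the symplectic form $\theta\det$. Its stabilizer in $\SL_2(E)$ is isomorphic to $\SL_2(F)$. In place of $X$ we take the Rankin--Selberg variety of pairs $(L_0g,e)$ with $g\in\SL_2(E)$ and $e\in L_0g$. It is smooth and affine, and we use its ordinary Schwartz space. The operator $\CF$ is the fibrewise symplectic Fourier transform, which underlies the functional equations of the Rankin--Selberg and Asai integrals. Put $\xi_0=(L_0,(0,1))$, and let $f(c,\cdot)$ be the Fourier transform of
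\[
f_1(c,r)=\int_E\Phi\bigl(\xi_0n(r/2)w_cn(y)\bigr)\psi(-\tr uy)\ud y .
\]
Let $L_a=\{(x,-\bar x/a):x\in E\}$ and $\xi'(a,x)=(L_a,(x,-\bar x/a))$. Multiplying out gives
\[
\xi_0n(r/2)w_c=\xi'(a,c)\,n(-r^{-1}c^{-2}),\qquad a=-r\Nm c .
\]
Hence $f_2(a,c):=\psi(\tr(uc^{-2})/r)f_1(c,r)$ equals $\int_E\Phi(\xi'(a,c)n(y))\psi(-\tr uy)\ud y$, and it extends to a Schwartz function of $c\in E$.

\begin{prp}
For $d=2$, the function $(\CH f)_2(a,\cdot)$ is the unitary Fourier transform of $f_2(a,\cdot)$ with kernel $\psi(\tr(\theta\bar xx')/a)$. If $\KTF$ is defined by \eqref{eq_K3} without its last sum, then $\KTF(\CH f)=\KTF(f)$.
\end{prp}

\begin{proof}
The symplectic form on $L_a$ is $\tr(\theta\bar xx')/a$, which gives the first assertion. The entries of $e$ and of ${}^t\bar g\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)g$ are regular functions on the variety. Up to sign they include $c$, $cy$, $r\Nm c$ at $\xi_0n(r/2)w_cn(y)$, and $x$, $a$, $ay$ at $\xi'(a,x)n(y)$. So the proof of Lemma \ref{lem_conv} applies. As before, $\KTF(f)=\sum_{a\in k^\times}\sum_{x\in E}f_2(a,x)$, and Poisson summation in $x$ finishes the proof.
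\end{proof}

For $d=1$, the term $\sum_cf_1(c,0)$ is the sum of Li's irregular distributions of the second type for $\CH f$, by \cite[Section 2.3]{Li24}. Moving these terms across the equality turns the invariance of the first line of \eqref{eq_K3} into the formula of \cite{Li24}.

\section{Kuznetsov Trace Formula with Non-standard Test Functions}\label{sec_tf}

We return to $m\in\{2,3\}$. For $g\in G(\BA)$ put
\[
\Theta_\Phi(g)=\sum_{\xi\in X(k)}\bigl(U(g)\Phi\bigr)(\xi).
\]
Up to terms orthogonal to cusp forms, this is the Poincar\'e series of $\nu\Phi^\psi$ if $m=3$, and the automorphic kernel on $\BG_m\times\SL_2$ if $m=2$. The Kuznetsov formula computes its Whittaker coefficient.

A majorant satisfies $\sum_{a\in k^\times}\Psi(a\xi)\ll_A\|\xi\|^{-A}$ for $A\ge3$. Summing over rational lines, we see that $\Theta_\Phi$ is smooth and that for every large $A$ there is $A'$ with
\begin{equation}\label{eq_growth}
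\Theta_\Phi(zg)\ll|z|^{-A}\|g\|^{A'},\qquad z\in\BA^\times .
\end{equation}

\subsection{The Geometric Side}
At a finite place, call a vector in $\CS(X)$ or $I(\omega)$ \emph{regular} if it is fixed by $R(\beta)$ for some $\beta\in C_c^\infty(J)$ whose Fourier transform is supported on $\det T\ne0$. Regularity is preserved by $\CF$ and by the central $\BG_m$. Put $B(f)=0$ if $m=3$.

\begin{prp}\label{prp_geo}
If $\Phi$ is regular at one finite place, then for every $u\in E^\times$
\[
\int_{[N]}\Theta_\Phi(n(y))\psi(-\tr uy)\ud y=\KTF(f)-B(f).
\]
\end{prp}

\begin{proof}
The sum defining $\Theta_\Phi$ also gives a smooth function on $[J]$. The left side is the sum of its Fourier coefficients at $T=u+S_t$, over rational $t$. Those with $\det T=0$ vanish by regularity. If $\det T\ne0$, only the big cell contributes, by \eqref{eq_small}, and the coefficient is $\sum_{a\in k^\times}f_3(a,t)$. Now use \eqref{eq_mid3} or \eqref{eq_mid2}.
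\end{proof}

\subsection{The Spectral Side}
If $m=3$, let $\pi$ be $\Pi$ viewed as a representation of $G(\BA)$, its vectors being restricted to $[G]$. Let $\chi$ be the restriction of the central character of $\Pi$ to $\BA^\times$. If $m=2$, let $\sigma$ be a cuspidal constituent of $\Pi|_{\SL_2(\BA)}$ that is spherical outside $\Sigma$. Let $\pi=\chi\boxtimes\sigma^\vee\boxtimes\sigma$, with the two factors of $\SL_2(E)$ identified as in the doubling method. Put $\omega_s=\chi\ab^{(m-1)(s-1/2)}$. For $\varphi\in\pi$ and $\Re s\gg0$, define
\[
Z(s,\Phi,\varphi)=\int_{[G]}\Theta_\Phi(g)\varphi(g)\nu(g)^{s-1/2}\ud g .
\]

We use the following facts. For $m=3$ see \cite{Gar87,PSR87,Ike92}, and for $m=2$ see \cite{GPSR87,KR94,LR05}. All vectors are finite under maximal compact subgroups.
\begin{itemize}
\item[(Z1)] For factorizable data and $\Re s\gg0$, unfolding gives $Z=\prod_vZ_v(s,\Phi_v,\varphi_v)$. Each $Z_v$ is an $\SL_2(E_v)$-invariant pairing of $(\Phi_v)_{\omega_s}$ with $\varphi_v$. For $\Phi_v^\circ$ and the normalized spherical vector, it is the local $L$-factor $L_v(s)$.
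\item[(Z2)] $Z_v$ is meromorphic on meromorphic sections. At a finite place, for $\Phi_v\in C_c^\infty(X)$, it is rational in $q_v^{-s}$ with a denominator independent of the data.
\item[(Z3)] For each $s_0$ there are $\Phi_v\in C_c^\infty(X)$ and $\varphi_v$ such that $Z_v$ has order at most $0$ at $s_0$.
\item[(Z4)] There is a local functional equation with respect to $M(\omega_s)$. By Proposition \ref{prp_equiv} it can be written as
\begin{equation}\label{eq_lfe}
Z_v(1-s,\CF\Phi_v,\varphi_v^\iota)=\gamma_v(s)Z_v(s,\Phi_v,\varphi_v),
\end{equation}
where $\varphi^\iota(g)=\varphi(g^\iota)$ and $\gamma_v$ is meromorphic and independent of the data.
\end{itemize}
In (Z1), the usual denominator of the unramified integral is cancelled by the Mellin transform of $\Phi^\circ$. Lemma \ref{lem_basic} gives $\gamma_v(s)=\widetilde L_v(1-s)/L_v(s)$ for $v\notin\Sigma$.

\section{Isolation of the Spectrum}\label{sec_iso}

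\subsection{Analytic Continuation for Regular Test Functions}
Put $Q(s)=1$ if $m=3$. If $m=2$, fix an idele $z_0$ and put
\[
Q(s)=\bigl(\omega_s(z_0)^{-2}-|z_0|\bigr)\bigl(\omega_s(z_0)^{-2}-|z_0|^{-1}\bigr).
\]

\begin{prp}\label{prp_entire}
If $\Phi$ is regular at a finite place $v_0$, then $Q(s)Z(s,\Phi,\varphi)$ extends to an entire function, which equals $Q(s)Z(1-s,\CF\Phi,\varphi^\iota)$ for $\Re s\ll0$.
\end{prp}

\begin{proof}
If $m=2$, replace $\Phi$ by $(U(z_0^2)-|z_0|)(U(z_0^2)-|z_0|^{-1})\Phi$. This multiplies both zeta integrals by $Q(s)$. By \eqref{eq_dil}, it also makes $B(f)$ and $B(\CH f)$ vanish, for all $u$ and all translates of $\Phi$.

Put $D(g)=\Theta_\Phi(g)-\Theta_{\CF\Phi}(g^\iota)$. Apply the summation formula and Proposition \ref{prp_geo} to $U(g)\Phi$. We obtain
\begin{equation}\label{eq_D}
\int_{[N]}D(n(y)g)\psi(-\tr uy)\ud y=0\qquad\text{whenever }u\in E^\times\text{ and }g_{v_0}=1.
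\end{equation}
Take another finite place $v_1$, an element $g_1\in\SL_2(E_{v_1})$, and $\beta\in C_c^\infty(N(k_{v_1}))$ with Fourier transform supported in $E_{v_1}^\times$. Put $D'=R(\beta)R(g_1)D$. If $g_{v_0}$ and $g_{v_1}$ are trivial, all Fourier coefficients of $y\mapsto D'(n(y)g)$ vanish. For $u\in E^\times$ this follows from \eqref{eq_D}, and for the other $u$ from the choice of $\beta$. So $D'(g)=0$. By left invariance under $G(k)$ and weak approximation at $v_0$ and $v_1$, the function $D'$ is zero.

As a representation of $\SL_2(E_{v_1})$, the space $\pi$ is a sum of irreducible representations, each generic for some character of $N$. It is therefore spanned by the images of the transposes of the operators $R(\beta)R(g_1)$. Put $G(\BA)^1=\ker\nu$. It follows that
\[
\int_{G(k)\backslash G(\BA)^1}\Theta_\Phi(zg)\varphi(zg)\ud g=\int_{G(k)\backslash G(\BA)^1}\Theta_{\CF\Phi}(z^{-1}g^\iota)\varphi(zg)\ud g
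\]
for all $z\in\BA^\times$. By \eqref{eq_growth} and the rapid decay of cusp forms, the left side decays rapidly as $|z|\to\infty$, and the right side as $|z|\to0$. The Mellin transform in $z$ gives the proposition.
\end{proof}

\subsection{Regular Vectors}
We must show that regularity at one place does not remove $\pi$ from the formula.

\begin{lem}\label{lem_reg}
Let $F$ be non-Archimedean and $E=F^m$. Let $\ell:I(\omega)\to\tau$ be a non-zero $\SL_2(E)$-map to a smooth representation, and suppose that it kills all regular vectors.
\begin{enumerate}
\item If $m=2$, the image of $\ell$ has no Whittaker model for $u$ when $u_1u_2$ is not a square.
\item If $m=3$ and $\tau$ is the normalized principal series with characters $(\mu_1,\mu_2,\mu_3)$, then for some choice of signs
\begin{equation}\label{eq_rel}
\mu_1^{\pm1}\mu_2^{\pm1}\mu_3^{\pm1}=(\omega^{\pm1}\ab)^e,\qquad e\in\{1,3\}.
\end{equation}
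\end{enumerate}
\end{lem}

\begin{proof}
By Fourier analysis on $J$, the module $I(\omega)$ is the space of compactly supported sections of a sheaf on $J$ \cite{BZ76}. Its stalks are the twisted Jacquet modules $I(\omega)_T$. Regular vectors are the sections supported on $\det T\ne0$, so $\ell$ factors through the restriction to $\det T=0$. Taking coinvariants for the character $\psi(\tr uy)$ of $N$, where $u\in E$, restricts the sheaf further to the singular $T$ of the form $u+S_t$. In case (1) there are none.

In case (2) take $u=0$. The image of $\ell$ has a non-zero Jacquet module, with normalized exponents among $(\mu_1^{\pm1},\mu_2^{\pm1},\mu_3^{\pm1})$. This module is a quotient of the space of sections over $\{S_t:t_1t_2t_3=0\}$. We compute the action of one cocharacter on each stratum.

The cells of $X$, on which $C$ has rank $j$, filter $I(\omega)_T$. The cell of rank $j$ contributes through the $j$-planes containing the image of $T$. Suppose that a Levi element fixes $T$ and such a plane, and acts by $A_1$ on the plane and by $A_2$ on the quotient. A change of variables in the integral over symmetric $j\times j$ matrices shows that it acts on the corresponding fibre by
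\[
|\det A_1|^{j+1}\,(\omega\ab^2)(\det A_2/\det A_1).
\]
On the diagonal torus, normalization of the Jacquet module divides this by $|\det A_1\det A_2|$.

At $T=0$, the cocharacter $(a,a,a)$ acts on the pieces $j=0,1,2,3$ by
\[
(\omega\ab)^3,\qquad\omega\ab,\qquad\omega^{-1}\ab,\qquad(\omega^{-1}\ab)^3 .
\]
If $t_1=0$ and $t\ne0$, then $S_t$ has rank two and is fixed by $(a^{-1},a,a)$. This cocharacter acts on the pieces $j=2,3$ by $\omega\ab$ and $\omega^{-1}\ab$. The strata $t_2=0$ and $t_3=0$ are symmetric. Every exponent must restrict to one of these characters, which is \eqref{eq_rel}.
\end{proof}

\subsection{Functional Equations}

\begin{proof}[Proof of Theorem \ref{thm_L}]
Fix $s_0\in\BC$. Call a place $v\notin\Sigma$ \emph{good} for $s_0$ if $L_v(s)/Z_v(s,\Phi_v,\varphi_v)$ is holomorphic at $s_0$ for some regular $\Phi_v$ and some $\varphi_v$.

Suppose that $v_0$ is good. Use such data at $v_0$, data as in (Z3) at the places of $\Sigma$, and unramified data elsewhere. By (Z1),
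\[
Q(s)L^\Sigma(s)=Q(s)Z(s,\Phi,\varphi)\cdot\frac{L_{v_0}(s)}{Z_{v_0}(s)}\cdot\prod_{v\in\Sigma}Z_v(s)^{-1}.
\]
Proposition \ref{prp_entire} then gives the meromorphic continuation and shows that $Q(s)L^\Sigma(s)$ is holomorphic at $s_0$. With \eqref{eq_lfe} it also gives the functional equation. It remains to find good places.

Let $v\notin\Sigma$ split completely in $E$. Consider the space spanned by $C_c^\infty(X)$ and the translates of $\Phi_v^\circ$ under $F^\times\times\Sp$. The sections $(\Phi_v)_{\omega_s}$ generate a lattice over the ring of holomorphic germs at $s_0$. This lattice is $\Sp$-stable and commensurable with the lattice of holomorphic sections. Its reduction $I'$ at $s_0$ therefore has the same irreducible constituents as $I(\omega_{s_0})$. The proof of Lemma \ref{lem_reg} uses only the characters occurring in the stalks, so the lemma applies equally to $I'$.

By (Z2), the orders of the $Z_v$ at $s_0$ have a minimum on this lattice. By (Z1), this minimum is at most the order of $L_v$. The corresponding Laurent coefficient is a non-zero $\SL_2(E_v)$-map $\ell:I'\to\pi_v^\vee$. Regular vectors of $I'$ lift to regular test functions, by applying $R(\beta)$. So $v$ is good unless $\ell$ kills all regular vectors.

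Let $m=2$. Some $v\notin\Sigma$ has non-zero Hecke eigenvalue. Otherwise $L^\Sigma(s,\Pi\times\Pi^\vee)$ would equal $\zeta^\Sigma(2s)^2$, which lacks the Rankin--Selberg pole at $s=1$. For this $v$, the restriction $\Pi_v|_{\SL_2}$ is irreducible, hence generic for every non-trivial character of the unipotent group. By Lemma \ref{lem_reg}(1), $v$ is good for every $s_0$. If $\omega_{s_0}^2\ne\ab^{\pm1}$, we can choose $z_0$ with $Q(s_0)\ne0$. Otherwise any $z_0$ with $|z_0|\ne1$ gives $Q$ a simple zero at $s_0$. This proves case (2).

Let $m=3$ and $\Re s_0\notin\{0,1\}$. The real part of the right side of \eqref{eq_rel} has absolute value at least
\[
\epsilon=2\min\bigl(|\Re s_0|,\ |1-\Re s_0|\bigr)>0 .
\]
So $v$ is good if $|\Re\mu_i|<\epsilon/3$ for all $i$. By the Rankin--Selberg estimate, the Hecke eigenvalues $a_v$ of a cusp form satisfy $\sum_v|a_v|^2q_v^{-\sigma'}<\infty$ for every $\sigma'>1$. If some $|\Re\mu_i|\ge\epsilon/3$, the corresponding eigenvalue has size at least $q_v^{\epsilon/6}$. Such places therefore have $\sum q_v^{-1}<\infty$. Over all completely split places this sum diverges, so a good place exists.

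Finally, \eqref{eq_rel} shows that, for each completely split $v\notin\Sigma$, the number $q_v^{2s_0}$ takes at most $64$ values as $s_0$ runs over the poles of $L^\Sigma$. If $s_0\neq s_0'$, then $q_v^{2s_0}=q_v^{2s_0'}$ can hold for at most one residue characteristic. Hence there are at most $64$ poles. This proves case (1).
\end{proof}

\end{document}
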